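\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Critical exponents on lattices]{Asymptotically sharp critical exponents for Hardy-H\'enon equations on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the threshold for the existence of positive solutions of $\Delta^m u=(1+|n|)^{-\alpha}u^p$ on $\Z^d$ in high dimension. For all $m\ge1$ and $0<\alpha<2m$, it is
$$p=\frac{d-\alpha}{d-2m}+\big(1+o(1)\big)\frac{2(2m-\alpha)}{d^2}\Big(\frac{d}{2\pi e}\Big)^{1-\frac{\alpha}{2m}}.$$
This is a nonlinear counterpart of the asymptotic formula $(2d)^m$ for the best discrete Hardy-Rellich constant. For the Lane-Emden equation ($m=1$, $\alpha=0$) and large $d$, we show that there is no positive solution if $p\le\frac{d+1/5}{d-2}$, and that there is one if $p\ge\frac{d+1}{d-2}$. Thus the Gidas-Spruck theorem fails on at least half of the interval between the Serrin and Sobolev exponents. The nonexistence results assume neither symmetry nor decay. The proofs use entropy estimates, a Hardy-Rellich inequality for general weights, and a discrete Bochner formula.
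\end{abstract}
\maketitle

\section{Introduction}

In 1981, Gidas and Spruck \cite{GS} proved that the Lane-Emden equation $-\Delta_{\R^d}u=u^p$ has no positive solution on $\R^d$, $d\ge3$, when $1<p<\frac{d+2}{d-2}$. Solutions exist for all other $p>1$, so the threshold is the one dictated by Sobolev's inequality. Placing the weight $|x|^{-\alpha}$ in front of $u^p$ gives the Hardy-H\'enon equations. This family joins the Euler-Lagrange equation of Sobolev's inequality to that of Hardy's inequality, which corresponds to $\alpha=2$, $p=1$.

\medskip
On the lattice $\Z^d$, write $\nabla u(n)=\big(u(n)-u(n-e_j)\big)_{1\le j\le d}$ and
$$\Delta u(n)=\sum_{j=1}^d\big[2u(n)-u(n-e_j)-u(n+e_j)\big],$$
so that $\Delta$ is a nonnegative operator. The linear end of the family is now well understood. Let $\mathcal C_{m,d}$ be the largest constant such that
$$\langle u,\Delta^mu\rangle\ge\mathcal C_{m,d}\sum_{n\ne0}\frac{u(n)^2}{|n|^{2m}}$$
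for all finitely supported $u$ with $u(0)=0$. Gupta \cite{G1} found that $\mathcal C_{m,d}$ has order $d^m$, whereas the Euclidean constant has order $d^{2m}$. Huang-Ye \cite{HY} and, independently, Gupta \cite{G2} then proved
\begin{equation}\label{HY}
\mathcal C_{m,d}\sim(2d)^m\quad\text{as }d\to\infty .
\end{equation}
Further terms were computed by Lizama \cite{L1}. By the works of Lizama \cite{L2} and Alpay \cite{A}, for $d\ge3$ the constant $\mathcal C_{1,d}$ equals the Euclidean one exactly when $d\le8$.

\medskip
Much less is known about the nonlinear problem
\begin{equation}\label{eq}
\Delta^mu=(1+|n|)^{-\alpha}u^p\quad\text{on }\Z^d,\qquad 0\le\alpha<2m<d,\quad p>1 .
\end{equation}
By a \emph{solution} we mean a positive solution, which for $m\ge2$ is also required to be bounded. The Serrin and Sobolev exponents of \eqref{eq} are
$$p_S=\frac{d-\alpha}{d-2m},\qquad p_c=\frac{d+2m-2\alpha}{d-2m}.$$
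For $m=1$, there is no solution if $p\le p_S$ and there is one if $p>p_c$; see Gu-Huang-Sun \cite{GHS}, Hua-Li \cite{HL} and Chen-Hua-Zhou \cite{CHZ}. The range $p_S<p\le p_c$, $0\le\alpha<2$, is posed as an open problem in \cite{CHZ}.

When $m=1$ and $\alpha=0$, Hua and Li conjectured that the threshold is $p_c$, as in $\R^d$, and He-Ji \cite{HJ} obtained a solution at $p=p_c$. Garay-Novoa \cite{GN} have just disproved the conjecture: in each dimension there are solutions for $p$ close enough to $p_c$, and none for $p$ close enough to $p_S$. So neither classical exponent is critical on the lattice, and the question becomes where the transition takes place. Put
$$\underline p=\inf\{p>1:\eqref{eq}\text{ has a solution}\},\qquad \overline p=\sup\{p>1:\eqref{eq}\text{ has no solution}\}.$$
Our main result gives the asymptotic answer for every order and every $\alpha>0$.

\begin{thm}\label{main}
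Let $m\ge1$ be an integer and $0<\alpha<2m$. Then
$$\lim_{d\to\infty}d^{1+\frac\alpha{2m}}\big(\underline p-p_S\big)=\lim_{d\to\infty}d^{1+\frac\alpha{2m}}\big(\overline p-p_S\big)=\frac{2(2m-\alpha)}{(2\pi e)^{1-\frac\alpha{2m}}}.$$
\end{thm}

In particular, solutions exist throughout $(p_S,p_c]$, apart from an initial portion of relative length of order $d^{-\alpha/2m}$. Without the weight, both regimes occupy a fixed proportion of this interval.

\begin{thm}\label{LE}
For all sufficiently large $d$, the equation $\Delta u=u^p$ on $\Z^d$ has no positive solution if $1<p\le\frac{d+1/5}{d-2}$, and it has a positive solution if $p\ge\frac{d+1}{d-2}$.
\end{thm}

To describe the proofs we use the notation
$$Q(n)=(1+|n|)^{-\alpha},\quad \delta=p-1,\quad\beta=m-\frac\alpha2,\quad\sigma=\frac d2-\frac\beta\delta,\quad\sigma_*=\Big(\frac d{2\pi e}\Big)^{\beta/m}.$$
The parameter $\sigma$ increases with $p$, and $|n|^{2\sigma-d}$ is the scale invariant rate of decay for \eqref{eq}. Since
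\begin{equation}\label{psigma}
p-p_S=\frac{2(2m-\alpha)(\sigma-m)}{(d-2\sigma)(d-2m)},
\end{equation}
Theorem \ref{main} says that the transition occurs at $\sigma\sim\sigma_*$.

Let $g_s$ be the convolution kernel of $(\Delta/2d)^{-s}$. Let $\A$ be the set of finitely supported functions $u\ge0$, $u\not\equiv0$, that are even in each coordinate, and let $u^*(1)\ge u^*(2)\ge\cdots$ be the values of $u$ in decreasing order. Finally, for $h\ge0$ set
$$E(h)=\max\{1.429-h,\,E_0(h)\},\qquad\text{where}\quad E_0(h)e^{E_0(h)}=\frac{\pi e}2e^{-2h}.$$
Each half of each theorem rests on one of the following four estimates.

\begin{prop}\label{key}
Let $d$ be large.

\smallskip\noindent
{\rm(i)} If $\alpha>0$ and $m<\sigma\le\sigma_*$, every solution of \eqref{eq} satisfies
\begin{equation}\label{K1}
\Big(\sum_{|n|\le R}u(n)\Big)^\delta\le\big(1+o_d(1)\big)\Big(2d\,\frac\sigma{\sigma_*}\Big)^mR^{2\delta\sigma},\quad\forall\;R\ge1 .
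\end{equation}
{\rm(ii)} If $\alpha>0$ and $\sigma=(1+\eps)\sigma_*$ with $\eps>0$ fixed, there is a function $0<\bar v\le1$ with $\bar v(0)=1$ such that $g_m*(Q\bar v^p)$ is finite and
\begin{equation}\label{K2}
\min\big\{1,\;g_m*(Q\bar v^p)\big\}\le\bar v .
\end{equation}
{\rm(iii)} If $\delta d\le2.201$, every positive solution of $\Delta u=u^p$ satisfies
\begin{equation}\label{K3}
\sum_ne^{-|n|/R}u^{2p}\le\frac{C_d}{R^2}\sum_ne^{-|n|/R}|\nabla u|^2,\quad\forall\;R\ge d .
\end{equation}
{\rm(iv)} Fix $\theta\in(\frac12,1)$. Let $\delta d\le4$, and let $u\in\A$ satisfy $\Delta u\le\lambda d\,u^p$ for some $\lambda>0$. If $N$ maximizes $N^\theta u^*(N)$, then
\begin{equation}\label{K4}
\lambda\,u^*(N)^\delta\ge\big(1-o_d(1)\big)\,4\theta(1-\theta)\,E\Big(\frac{\log N}d\Big).
\end{equation}
\end{prop}

The terms $o_d(1)$ and $o(d)$ refer to $d\to\infty$. They may depend on $m,\alpha,\eps,\theta$, but they are uniform in $u$, $n$, $R$, and in $p$ within the stated ranges.

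\medskip
The first two estimates explain Theorem \ref{main}. A solution turns $Qu^\delta$ into a Hardy-Rellich weight for which equality is attained. By the mechanism behind \eqref{HY}, this forces $u^\delta$ to reach the level $(2d)^m$ near the origin. According to \eqref{K1}, the far field cannot sustain that level when $\sigma/\sigma_*$ stays below $1$, while \eqref{K2} shows that it can when $\sigma/\sigma_*$ stays above $1$. The main tools are these.
\begin{itemize}
\item Along the heat flow, the relative entropies with respect to $u,\Delta u,\dots,\Delta^mu$ satisfy a closed system of differential inequalities. This entropic form of Fujita's blow-up argument \cite{F} produces the constant $2\pi e$.
\item A Bochner formula for the quotients $u(n+e_j)/u(n)$ replaces the integral identities of \cite{GS}. In the opposite direction, a tensorized entropy inequality keeps local minimizers of a subcritical Sobolev quotient from spreading out.
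\end{itemize}

\medskip
In Section 2 we prove the kernel, Hardy-Rellich and entropy inequalities that we need. Proposition \ref{key} is established in Section 3, and the two theorems are deduced in Section 4.

\section{Preliminaries}

Let $\mu$ be the uniform probability measure on $\T^d$, and let $\rho(x)=\frac1d\sum_j(1-\cos x_j)$ be the symbol of $\Delta/2d$. The kernel of $e^{-t\Delta}$ is $P_t(n)=\prod_jq_t(n_j)$, where $q_t(k)=e^{-2t}I_{|k|}(2t)$ and $I_k$ is the modified Bessel function. For $0<s<d/2$,
$$g_s=\frac{(2d)^s}{\Gamma(s)}\int_0^\infty t^{s-1}P_t\,dt .$$
We have $g_s*g_{s'}=g_{s+s'}$ when $s+s'<d/2$, and $g_s(0)=\int\rho^{-s}d\mu\ge1$ by Jensen's inequality. Riesz kernels serve as supersolutions for lattice Hardy inequalities in \cite{HKP}. We need bounds on them that are uniform in $d$. Write $|n|_1=\sum_j|n_j|$.

\begin{lem}\label{kernel}
We have $P_t(n)\le P_t(0)\le(1+4t)^{-d/2}$, and for $1<s<d/2$,
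\begin{equation}\label{ratio1}
\Big(1-\frac{2s}d\Big)g_s(n)\le\Big(1+\frac{|n|^2+|n|_1}{s-1}\Big)g_{s-1}(n).
\end{equation}
If $s\ge m+1$ and $s\log d=o(d)$, then for large $d$,
\begin{gather}
g_{s-m}(n)\ge\frac12\Big(\frac{(s-m)X}{2d}\Big)^mg_s(n),\quad\text{where }X=\big((2d)^{-s}g_s(n)\big)^{\frac2{d-2s}},\label{ratio2}\\
g_s(n)\le e^{o(d)}\Big(\frac d{2\pi e}\Big)^{d/2}|n|^{2s-d}\quad\text{if }|n|\ge d^3.\label{far}
\end{gather}
\end{lem}

\noindent{\bf Proof.}
Amos \cite{Am} proved that $zI_{k+1}(z)/I_k(z)\le\sqrt{z^2+(k+\frac12)^2}-(k+\frac12)$ for $k\ge0$ and $z>0$. As $zI_k'=kI_k+zI_{k+1}$, this gives
$$t\,\partial_t\log q_t(k)\le B:=\sqrt{4t^2+(k+\tfrac12)^2}-2t-\tfrac12 .$$
Since $B^2+(1+4t)B=k^2+k-2t$, summing over the coordinates yields
$$(1+4t)\,t\,\partial_tP_t(n)\le\big(|n|^2+|n|_1-2dt\big)P_t(n).$$
For $n=0$ this integrates to the bound on $P_t(0)$, and $P_t(n)\le P_t(0)$ by the Fourier representation. Multiplying by $t^{s-2}$ and integrating by parts gives \eqref{ratio1}.

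As $P_t\le(4t)^{-d/2}$, the times $t\ge1/X$ contribute at most one half of the integral defining $g_s(n)$. For $t\le1/X$ we have $t^{s-m-1}\ge X^mt^{s-1}$, and \eqref{ratio2} follows.

Shifting the contour in the Fourier integral for $q_t$ gives $q_t(k)\le q_t(0)e^{-\lambda k+2t(\cosh\lambda-1)}$. We use this with $\lambda n_j/|n|$ in the $j$-th coordinate and get
$$P_t(n)\le P_t(0)\,e^{-\lambda|n|+2t(\cosh\lambda-1)},\quad\forall\;\lambda>0 .$$
Let $|n|\ge d^3$ and choose $\lambda=\min\{|n|/2t,1/d\}$. For $t\le d|n|/2$ we obtain $P_t(n)\le e^{-|n|/3d}$, so these times contribute at most $|n|^{-d}$ to $\int t^{s-1}P_t(n)dt$. For larger $t$, since $q_t(0)\sim(4\pi t)^{-1/2}$ as $t\to\infty$,
$$P_t(n)\le e^{o(d)}(4\pi t)^{-d/2}e^{-(1-d^{-2})|n|^2/4t}.$$
These times contribute at most $e^{o(d)}\pi^{-d/2}\Gamma(\frac d2-s)|n|^{2s-d}$. Stirling's formula gives \eqref{far}.\qed

\medskip
The next lemma is qualitative. Its constants may depend on $d$, $p$ and $u$.

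\begin{lem}\label{qual}
If $u$ is a solution of \eqref{eq}, then $u=(2d)^{-m}g_m*(Qu^p)$ and $\sigma>m$. If moreover $p<\frac d{d-2m}$, then $u(n)\le C(1+|n|)^{2\sigma-d}$.
\end{lem}

\noindent{\bf Proof.}
We use the standard bounds $g_m(n)\asymp(1+|n|)^{2m-d}$ and $\sup_{t>0}\|t^j\Delta^jP_t\|_1<\infty$. Let $f=Qu^p$ and $w=(2d)^{-m}g_m*f$. If $m=1$, the Riesz decomposition shows that $u-w$ is nonnegative and harmonic, hence constant. If $u$ is bounded, Taylor's formula
$$u=\sum_{j<m}\frac{T^j}{j!}\Delta^jP_T*u+\int_0^T\frac{t^{m-1}}{(m-1)!}P_t*f\,dt$$
shows that $w$ is bounded. Then $u-w$ is bounded and annihilated by $\Delta^m$, hence again constant. Now $\inf w=0$, because $P_T*w\to0$ pointwise as $T\to\infty$. Also $\inf u=0$, because $\sum g_mQ=\infty$. Thus $u=w$.

For $R\ge1$ let $M(R)=\sum_{|n|\le R}f(n)$. Then $u\ge cM(R)R^{2m-d}$ for $|n|\le R$. Inserting this in the definition of $M(R)$ gives $M(R)\le CR^{2\sigma-2m}$, so $\sigma\ge m$. If $\sigma=m$, then $M$ is bounded while $f\ge c(1+|n|)^{-d}$, which is impossible.

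Let $\psi(R)=1+\max_{|n|\le R}(1+|n|)^{d-2\sigma}u(n)$. By the bound on $M$, it grows at most polynomially. For $n\ne0$ and $0<s\le\frac12$, split $\sum_kg_m(n-k)f(k)$ into the terms with $1+|k-n|\le s|n|$, the remaining terms with $|k|\le2|n|$, and those with $|k|>2|n|$. Estimating the first group by $\psi$ and the other two by $M$, we obtain
$$\psi(R)\le C\big(s^{2m}\psi(2R)^p+s^{2m-d}\big).$$
The choice $s=\frac12\psi(2R)^{-p/d}$ gives $\psi(R)\le C\psi(2R)^q$ with $q=p(d-2m)/d<1$. By iteration, $\psi$ is bounded.\qed

\medskip
We shall need a version of \eqref{HY} for weights known only through their distribution function. As in \cite{HY}, it comes from the concentration of $\rho$. The frequency splitting in the proof goes back to Chemin-Xu \cite{CX}; see also Rumin \cite{R}. Put $\chi(y)=ye^{1-y}$.

\begin{lem}\label{HR}
Let $0\le W\le1$ and $\vartheta=\sup_{0<y<1}\chi(y)^{d/2}\,\#\{W>y^m\}$. If $d$ is large in terms of $m$, then
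$$(2d)^m\sum_nW\varphi^2\le\big(1+2^{m+1}\sqrt\vartheta\big)^2\langle\varphi,\Delta^m\varphi\rangle,\quad\forall\;\varphi\in\ell^2(\Z^d).$$
\end{lem}

\noindent{\bf Proof.}
Taking $1+4t=1/y$, we get $\mu(\rho\le y)\le e^{2dty}P_t(0)\le\chi(y)^{d/2}$. Since $\chi(y/2)\le\frac56\chi(y)$, a dyadic decomposition gives
$$\int_{\rho\le y}(y/\rho)^{2m}d\mu\le4^{m+1}\chi(y)^{d/2}.$$
Define $\varphi_y$ by $\widehat{\varphi_y}=\mathbf 1_{\{\rho\le y\}}\widehat\varphi$, and let $S=\int\rho^m|\widehat\varphi|^2d\mu=(2d)^{-m}\langle\varphi,\Delta^m\varphi\rangle$. By the Cauchy-Schwarz inequality,
$$\sum_{W>y^m}|\varphi_y|^2\le\#\{W>y^m\}\,\|\varphi_y\|_\infty^2\le4^{m+1}\vartheta\int_{\rho\le y}(\rho/y)^{2m}|\widehat\varphi|^2d\mu .$$
The integral of the right side with respect to $d(y^m)$ is at most $4^{m+1}\vartheta S$. Also $\int_0^1\|\varphi-\varphi_y\|_2^2\,d(y^m)\le S$. Since $\sum W\varphi^2=\int_0^1\sum_{W>y^m}\varphi^2\,d(y^m)$, the triangle inequality finishes the proof.\qed

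\medskip
For a probability $\nu$ on $\Z^d$, let $H(\nu)=-\sum\nu\log\nu$. We recall from \cite{CT} the Gaussian maximum entropy bound and the comparison with R\'enyi entropies:
\begin{equation}\label{Hb}
H(\nu)\le\frac d2\log\Big[2\pi e\Big(\frac1d\sum|n|^2\nu(n)+\frac1{12}\Big)\Big],\qquad H(\nu)\le\frac{\log\sum\nu^q}{1-q}\quad(0<q<1).
\end{equation}
The last lemma is proved by tensorization, following Gross \cite{Gr}. A nonlinear inequality of the same kind on the Hamming cube is due to Samorodnitsky \cite{Sa}. Note that $E$ is positive, convex and decreasing, and that $\log E$ is Lipschitz.

\begin{lem}\label{LS}
If $\varphi\in\A$ and $\|\varphi\|_2=1$, then $\|\nabla\varphi\|_2^2\ge d\,E\big(H(\varphi^2)/d\big)$.
\end{lem}

\noindent{\bf Proof.}
It suffices to treat $d=1$. Indeed, if $Z$ has law $\varphi^2$, we apply the one-dimensional inequality on each coordinate line, and use the convexity and monotonicity of $E$ together with $\sum_jH(Z_j\,|\,Z_i,\,i\ne j)\le H(Z)$.

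Let first $f\ge0$ be any finitely supported function on $\Z$ with $\|f\|_2=1$. Write $D=\|\nabla f\|_2^2$ and $H=H(f^2)$. Replace each edge with end values $c(1\pm v)$, $0\le v\le1$, by an interval of length $L=(1+v^2)/(1+v^2/3)\ge1$, and let $F$ be the piecewise linear interpolant. On each interval, $\int F^2$ is the mean of the two end values of $f^2$. Hence $\int_\R F^2=1$ and $\int_\R F'^2\le D$. The function
$$k(v)=(1+v)^2\log(1+v)+(1-v)^2\log(1-v)$$
is nonnegative, and $k(v)-3v^2$ is nonincreasing because $k'(0)=0$ and $k''\le6$. So on an interval with $c=1$,
$$\int F^2\log F^2=\frac Lv\int_0^vk\ge k(v)-2v^2 .$$
Scaling and summing gives $-\int_\R F^2\log F^2\le H+D/2$. Stam's inequality \cite{St}, namely $\int F'^2\ge\frac{\pi e}2\exp\big(2\int F^2\log F^2\big)$ when $\int F^2=1$, now yields $D\ge E_0(H)$. In particular,
\begin{equation}\label{Xi}
\Xi(f):=2\sum_if(i)f(i+1)-H=2-D-H\le2-\frac12\Big(1+\log\frac{\pi e}2\Big)<0.775 .
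\end{equation}

It remains to prove that $\Xi(f)\le0.571$ when $f$ is even. Write $f(0)^2=1-x$, $f(1)^2=x(1-y)/2$ and $w=\sqrt{2(1-y)}$, and let $H_2$ be the binary entropy. The function $2\sqrt{y(1-y)}-H_2(y)$ is concave and symmetric about $\frac12$, so it is at most $1-\log2<0.307$. We use the chain rule for $H$, the bound $f(2)^2\le xy/2$, and \eqref{Xi} for the normalized restriction of $f$ to $\{i\ge2\}$. This gives
\begin{align*}
\Xi(f)&\le2w\sqrt{x(1-x)}-H_2(x)+x\big[2\sqrt{y(1-y)}-H_2(y)-\log2+0.775y\big]\\
&\le2w\sqrt{x(1-x)}-H_2(x)+x\,(0.389-0.3875w^2).
\end{align*}
If $w\le1$, this is at most $0.307w+0.389-0.3875w^2<0.5$. If $1\le w\le\sqrt2$, it is at most
$$0.307+0.264(1-x)+x\Big[\frac{(w-1)^2}{0.264}+0.389-0.3875w^2\Big].$$
The bracket is convex in $w$, and it is less than $0.264$ at $w=1$ and at $w=\sqrt2$. Hence $\Xi(f)\le0.571$.\qed

\section{Key estimates}

We now prove Proposition \ref{key}. In the first two subsections $\alpha>0$, and we often use that $\delta d/2=\beta+\delta\sigma$ with $\delta\sigma=O(d^{-\alpha/2m})$.

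\subsection{Proof of \eqref{K1}}
For large $d$ we have $p<\frac d{d-2m}$, so all of Lemma \ref{qual} applies. The functions $u_j=\Delta^ju$, $0\le j\le m$, are therefore bounded, and they are bounded below by a positive multiple of a negative power of $1+|n|$. Let $\nu_0$ be the probability proportional to $u\mathbf 1_{\{|n|\le R\}}$, and set
$$\nu_t=P_t*\nu_0,\qquad Y_j(t)=\exp\Big(\sum_n\nu_t\log\frac{u_j}{\nu_t}\Big).$$
Then $Y_0(0)=\sum_{|n|\le R}u(n)$. Locally uniformly in $t>0$, $\nu_t$ decays faster than any exponential and $|\log\nu_t|=O(1+|n|^2)$, so we may differentiate term by term. The $Y_j$ are also continuous at $t=0$. Using $\log z\ge1-1/z$ and then Jensen's inequality, we get for $j<m$
\begin{align*}
\frac{Y_j'}{Y_j}&=\sum_n\sum_{k\sim n}\nu_t(n)\log\frac{u_j(k)\nu_t(n)}{u_j(n)\nu_t(k)}\ge\sum_n\sum_{k\sim n}\Big[\nu_t(n)-\nu_t(k)\frac{u_j(n)}{u_j(k)}\Big]\\
&=\sum_k\nu_t(k)\frac{u_{j+1}(k)}{u_j(k)}\ge\frac{Y_{j+1}}{Y_j}.
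\end{align*}
Thus $Y_j'\ge Y_{j+1}$, and
\begin{equation}\label{ode1}
Y_0(t)\ge Y_0(0)+\int_0^t\frac{(t-s)^{m-1}}{(m-1)!}Y_m(s)\,ds .
\end{equation}

The equation gives $Y_m=Y_0^p\exp\big(\sum\nu_t\log Q-\delta H(\nu_t)\big)$. Put $T=dR^2$ and $\bar t=\max\{t,T\}$. Since $\sum|n|^2\nu_t\le R^2+2dt$, Jensen's inequality and \eqref{Hb} imply
$$\sum\nu_t\log(1+|n|)\le\log\Big[\Big(1+\frac2d\Big)\sqrt{2d\bar t}\,\Big],\qquad H(\nu_t)\le\frac d2\log\Big[\Big(1+\frac1d\Big)4\pi e\,\bar t\,\Big].$$
Consequently
\begin{equation}\label{ode2}
Y_m(t)\ge K\,\bar t^{\,-m-\delta\sigma}Y_0(t)^p,\qquad K=\frac{1-o_d(1)}{(2d)^{\alpha/2}(4\pi e)^\beta}=\big(1-o_d(1)\big)\Big(\frac{\sigma_*}{2d}\Big)^m .
\end{equation}

Let $\Lambda=Y_0(0)T^{-\sigma}$. We claim that $K\Lambda^\delta\le\sigma^m$. As $d^{\delta\sigma}\to1$, this is \eqref{K1}.

Suppose that $K\Lambda^\delta>\sigma^m$. By \eqref{ode1}, the inequality $Y_0(s)\ge\Lambda\bar s^{\,\sigma}$ holds on $[0,T]$. If it holds on $[0,t]$ with $t\ge T$, then $Y_m(s)\ge K\Lambda^ps^{\sigma-m}$ on $[0,t]$, and \eqref{ode1} gives
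$$Y_0(t)\ge K\Lambda^p\sigma^{-m}t^\sigma>\Lambda t^\sigma .$$
By continuity it holds for all times. Hence $\ell=\liminf_{t\to\infty}t^{-\sigma}Y_0(t)\ge\Lambda$. By \eqref{ode1} and \eqref{ode2} we have $\ell\ge K\sigma^{-m}\ell^p$, which forces $\ell=\infty$.

On the other hand, $\nu_t\le t^{-d/2}$ and $u\le C(1+|n|)^{2\sigma-d}$. Splitting the sum at $|n|=\sqrt t$ gives $\sum\nu_tu\le Ct^{\sigma-d/2}$. So $Y_0(t)\le e^{H(\nu_t)}\sum\nu_tu\le Ct^\sigma$ for $t\ge T$, a contradiction.\qed

\subsection{Proof of \eqref{K2}}
Set
$$s=\sigma+\lceil\sigma\log d\rceil,\qquad A=d^{7(s-\sigma)}=e^{o(d)},\qquad\bar v=\min\{1,\,g_s,\,Ag_\sigma\}.$$
Then $\bar v(0)=1$. By the convolution identity for the kernels, it is enough to prove
\begin{equation}\label{goal}
Q\bar v^p\le\min\{g_{s-m},\,Ag_{\sigma-m}\}.
\end{equation}
Applying \eqref{ratio1} $m$ times, we have
\begin{equation}\label{ratio3}
\frac{g_{\tau-m}(n)}{g_\tau(n)}\ge\big(1-o_d(1)\big)\Big(1+\frac{|n|^2+|n|_1}\tau\Big)^{-m}\quad\text{for }\tau\in\{\sigma,s\}.
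\end{equation}

Let first $|n|\ge d^3$. Then $|n|_1\le\sqrt d\,|n|=o_d(1)|n|^2$, so both quotients in \eqref{ratio3} are at least $(1-o_d(1))\sigma^m|n|^{-2m}$. By \eqref{far},
$$Q\bar v^\delta\le|n|^{-\alpha}(Ag_\sigma)^\delta\le\big(1+o_d(1)\big)\sigma_*^m|n|^{-2m}.$$
Since $\sigma=(1+\eps)\sigma_*$, this proves \eqref{goal} for such $n$.

For $|n|\le d^3$, applying \eqref{ratio1} $s-\sigma$ times gives $g_{s-m}\le Ag_{\sigma-m}$. It remains to show that $Q\bar v^p\le g_{s-m}$ in this ball. At $n=0$ this follows from $g_{s-m}(0)\ge1$. At the other points we check that $Q\bar v^\delta\le g_{s-m}/g_s$, using $|n|_1\le|n|^2$.
\begin{itemize}
\item Let $1\le|n|^2\le s$. The right side of \eqref{ratio3} with $\tau=s$ is at least $4^{-m}$, which suffices where $Q\le4^{-m}$. Elsewhere $|n|$ is bounded independently of $d$, so that right side is $1-o_d(1)$, while $Q\le2^{-\alpha}$.
\item Let $s\le|n|^2\le d^6$, and put $Y=\max\{X,d/|n|^2\}\ge d^{-5}$, with $X$ as in \eqref{ratio2}. By \eqref{ratio2} and \eqref{ratio3}, $g_{s-m}/g_s\ge c_m(sY/d)^m$. On the other hand,
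$$Qg_s^\delta\le(Y/d)^{\alpha/2}(2d)^{\delta s}\,Y^{\beta-\delta(s-\sigma)}\le2d^{-\alpha/2}Y^m=2d^\beta(Y/d)^m .$$
This suffices because $s^m/d^\beta\to\infty$.
\end{itemize}
So \eqref{goal} holds everywhere.\qed

\subsection{Proof of \eqref{K3}}
Let $z=u^\delta/2d$. The equation reads
\begin{equation}\label{mean}
\sum_{k\sim n}\Big(1-\frac{u(k)}{u(n)}-z(n)\Big)=0 .
\end{equation}
Hence $0<z<1$, $u$ is bounded, and quotients of neighbouring values lie in $[\frac1{2d},2d]$. Put
$$\eta=e^{-|n|/R},\qquad\mathcal G=R^{-2}\sum_n\eta|\nabla u|^2,\qquad\gamma(r)=\frac{1-r}{1+r},\qquad\kappa=2.202 .$$

\noindent\emph{Step 1: a Bochner inequality.} Fix $j$ and let $r(n)=u(n+e_j)/u(n)$. Since $u(\cdot+e_j)$ is also a solution,
$$\sum_{k\sim n}u(n)u(k)\big(r(n)-r(k)\big)=2d\,u(n)u(n+e_j)\big(z(n+e_j)-z(n)\big).$$
Multiply by $-\eta\gamma(r)$ and sum by parts. On each edge, the difference falling on $\gamma(r)$ gives a nonnegative term, which dominates $c_d\,\eta u(n)u(k)|r(n)-r(k)|^2$. By Young's inequality, the terms where the difference falls on $\eta$ are bounded by a fraction $1/d$ of these, plus $C_d\mathcal G$.

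We keep only the edges $\{n-e_j,n\}$. With $r_\pm=u(n\pm e_j)/u(n)$, such an edge contributes $(1+O(1/d))\,\eta u(n)^2$ times
$$\frac{(1+r_+)(1+r_-)}2\big(\gamma(r_+)+\gamma(r_-)\big)^2\ge\sum_\pm\Big[2t\gamma(r_\pm)-\frac{t^2}{(1+r_\pm)^2}\Big],\quad\forall\;t\in\R .$$
On the right side of the identity we use $2|z(n+e_j)-z(n)|\le\delta\,|\log r|\,\big(z(n+e_j)+z(n)\big)$. We sum over $j$ and add a multiple of \eqref{mean}. For large $d$ and any bounded functions $t(z)$, $\ell(z)$, the result is
\begin{equation}\label{boch}
\sum_n\eta(n)u(n)^2\sum_{k\sim n}\psi\Big(z(n),\frac{u(k)}{u(n)}\Big)\le C_d\,\mathcal G,
\end{equation}
where
$$\psi(z,r)=2t\gamma(r)-\frac{t^2}{(1+r)^2}+\kappa z\,r\gamma(r)\log r-\ell\,(1-r-z).$$

\noindent\emph{Step 2: the choice of $t$ and $\ell$.} For $x\ge y>0$, let $s=\log(x/y)$ and $\zeta=\frac{(x-y)^2}{x^2+y^2}=1-\frac1{\cosh s}$. A computation gives
$$\frac{x^2\psi(z,y/x)+y^2\psi(z,x/y)}{x^2+y^2}=\Psi(z,\zeta):=2t\zeta-\frac{t^2}2a(\zeta)-\kappa z\,b(\zeta)-\ell\,(\zeta-z),$$
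with $a(\zeta)=\zeta+\frac1{2-\zeta}$ and $b(\zeta)=\zeta\frac s{\sinh s}$. We claim that
\begin{equation}\label{num}
a(\zeta)\frac{b(\zeta)}\zeta=\frac{2s}{(1+\cosh s)\tanh2s}\le\frac2{2.203}.
\end{equation}
To see this, we bound $F(s)=s^{-1}(1+\cosh s)\tanh2s$ from below.
\begin{itemize}
\item On $(0,0.7]$, $F\ge2\tanh(1.4)/0.7>2.5$.
\item The function $(1+\cosh s)/s$ decreases on $(0,1.25]$. Hence $F\ge2.54\cdot0.885>2.24$ on $[0.7,1]$, and $F\ge2.31\cdot0.964>2.22$ on $[1,1.25]$.
\item For $c=2.233$, the minimum of $1+\cosh s-cs$ is $1+\sqrt{1+c^2}-c\,\mathrm{arsinh}\,c>0$. Hence $F\ge2.233\cdot0.9866>2.203$ on $[1.25,\infty)$.
\end{itemize}

Next, expanding $\frac s{\sinh s}=\int_0^\infty\frac{d\tau}{\cosh\tau+\cosh s}$ in powers of $\zeta$ gives
$$\frac{b(\zeta)}\zeta=1-\sum_{i\ge1}c_i\zeta^i,\qquad c_i=\int_0^\infty\frac{(\cosh\tau)^{i-1}\,d\tau}{(1+\cosh\tau)^{i+1}}>0,\qquad c_1=\frac13,\quad c_2=\frac15 .$$
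The convergence is uniform on $[0,1]$, since $\sum c_i=1$. By \eqref{num}, we may truncate the series at some index at least $2$ and obtain a polynomial $\tilde b\ge b$ with $2\zeta/a-\kappa\tilde b\ge2c_0\zeta$ on $[0,1]$, for an absolute constant $c_0>0$.

Let $\widetilde\Psi\le\Psi$ be defined with $\tilde b$ in place of $b$. Choose $t(z)=2z/a(z)$, and choose $\ell(z)$ so that $\partial_\zeta\widetilde\Psi(z,z)=c_0z$. Both functions are smooth on $[0,1]$ and vanish at $0$, and $\widetilde\Psi(z,z)\ge2c_0z^2$. Moreover,
$$\frac{t^2}2\le z,\qquad a''(\zeta)\le\frac14+\frac74\zeta,\qquad-\tilde b''(\zeta)\ge\frac23+\frac65\zeta .$$
So $\widetilde\Psi$ is convex in $\zeta$, and it lies above its tangent at $\zeta=z$. Therefore
\begin{equation}\label{pos}
\Psi(z,\zeta)\ge c_0\,z(z+\zeta).
\end{equation}

\noindent\emph{Step 3: summation over the edges.} Consider an edge $\{n,k\}$ with $x=u(n)\ge y=u(k)$, and write $z=z(n)$. Its contribution to \eqref{boch} is
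$$\eta(n)(x^2+y^2)\Psi(z,\zeta)+y^2\big[\eta(k)\psi(z(k),x/y)-\eta(n)\psi(z,x/y)\big].$$
We have $\psi(0,\cdot)=0$, and for $0\le z'\le z$,
$$y^2|\partial_z\psi(z',x/y)|\le C(x^2+y^2)\big(z+\sqrt\zeta\big)$$
with an absolute constant. Also $0\le z-z(k)\le\delta sz$, and $s\le C\sqrt\zeta\log d$ because $s\le\log2d$. So the second term of the contribution has modulus at most
$$C\eta(n)(x^2+y^2)\,z\big(z+\sqrt\zeta\big)\Big(\frac{\log d}d\sqrt\zeta+\frac1R\Big)\le\eta(n)(x^2+y^2)\Big[\frac{c_0}2z(z+\zeta)+\frac{C\zeta}{R^2}\Big]$$
for large $d$. Since $(x^2+y^2)\zeta=(x-y)^2$, it follows from \eqref{boch} and \eqref{pos} that $\sum\eta z^2u^2\le C_d\mathcal G$. This is \eqref{K3}.\qed

\subsection{Proof of \eqref{K4}}
Let $r=1/\theta\in(1,2)$, fix $0<\eps<r-1$, and put
$$w=\frac u{u^*(N)},\qquad\Phi(y)=\min\big\{y^{\frac{r+\eps}2},\,y^{\frac{r-\eps}2}\big\},\qquad G(y)=\int_0^y\Phi'^2 .$$
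Then $yG(y)\le c_\eps\Phi(y)^2$ with $c_\eps=\frac{(r+\eps)^2}{4(r-1-\eps)}$. By the Cauchy-Schwarz inequality, $(\Phi(x)-\Phi(y))^2\le(x-y)(G(x)-G(y))$. Let $\varphi=\Phi(w)/\|\Phi(w)\|_2$. Testing $\Delta u\le\lambda d\,u^p$ with $G(w)$ gives
\begin{equation}\label{test}
\|\nabla\varphi\|_2^2\le c_\eps\,\lambda d\,u^*(N)^\delta\sum_n\varphi^2w^\delta .
\end{equation}

By the choice of $N$ we have $w^*(k)\le(N/k)^\theta$ for all $k$, and clearly $\|\Phi(w)\|_2^2\ge N$. Hence
$$\varphi^*(k)^2\le N^{-1}\min\big\{(N/k)^{1+\eps\theta},\,(N/k)^{1-\eps\theta}\big\}.$$
This has two consequences, with constants depending only on $\eps$ and $\theta$. First, $\sum\varphi^2w^{\eps/2}\le C$, so Jensen's inequality gives $\sum\varphi^2w^\delta\le C^{2\delta/\eps}=1+o_d(1)$. Second, for a fixed $q\in(\frac1{1+\eps\theta},1)$ we have $\sum\varphi^{2q}\le CN^{1-q}$, so \eqref{Hb} gives $H(\varphi^2)\le\log N+C$. By Lemma \ref{LS} and \eqref{test},
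$$\big(1-o_d(1)\big)E\Big(\frac{\log N}d\Big)\le c_\eps\,\lambda\,u^*(N)^\delta .$$
Since $1/c_\eps\to4\theta(1-\theta)$ as $\eps\to0$, we obtain \eqref{K4}.\qed

\section{Critical exponents}

\subsection{Proof of Theorem \ref{main}}
By \eqref{psigma}, it is enough to prove the following for fixed $\eps>0$, fixed $0<\tau<1$, and large $d$: there is a solution if $\sigma\ge(1+\eps)\sigma_*$, and there is none if $\sigma\le\tau^3\sigma_*$.

\medskip
\noindent\emph{Existence.} Take $\bar v$ from Proposition \ref{key}(ii). Since $\bar v\le1$, the inequality \eqref{K2} persists when $p$ is increased. Let $\mathcal K$ be the set of functions $0\le v\le\bar v$ with $v(0)=1$ that are even in each $n_j$ and nonincreasing in each $|n_j|$. It contains $\mathbf 1_{\{0\}}$, it is convex, and it is compact for pointwise convergence. Define
$$\mathcal Tv=\frac{g_m*(Qv^p)}{\big(g_m*(Qv^p)\big)(0)} .$$
The functions $Q$ and $g_m$ have the same symmetry and monotonicity as $v$. These properties are preserved by convolution, because a convolution of symmetric unimodal sequences is symmetric unimodal. In particular $\mathcal Tv\le1$. The denominator is at least $g_m(0)\ge1$, so \eqref{K2} gives $\mathcal Tv\le\bar v$.

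Thus $\mathcal T$ maps $\mathcal K$ into itself, and it is continuous by dominated convergence. The Schauder-Tychonoff theorem provides a fixed point. It is positive and bounded, and a constant multiple of it solves \eqref{eq}.

\medskip
\noindent\emph{Nonexistence.} Suppose that $u$ is a solution and $\sigma\le\tau^3\sigma_*$. By Lemma \ref{qual}, $\sigma>m$ and $u\in\ell^2(\Z^d)$. Let $W=(2d\tau)^{-m}Qu^\delta$. For large $d$, \eqref{K1} becomes
\begin{equation}\label{massW}
\sum_{|n|\le R}(W/Q)^{1/\delta}\le\tau^{m/\delta}R^{2\sigma},\quad\forall\;R\ge1 .
\end{equation}
As $2\delta\sigma\le\alpha$, we get $W\le\tau^m$. So only the levels $0<y<\tau$ matter in Lemma \ref{HR}. For such $y$, put $R^2=K/y$ with $K=e^{4\beta/\alpha}$. We count separately the points inside and outside the ball of radius $R$.

For any $s>0$, the ball contains at most $\sum_ne^{s(R^2-|n|^2)}\le e^{sR^2}(1+\sqrt{\pi/s})^d$ lattice points. With $s=y\sqrt d$ this gives
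\begin{equation}\label{ball}
\chi(y)^{d/2}\,\#\{|n|\le R\}\le e^{K\sqrt d}\Big(\sqrt{\chi(\tau)}+3d^{-1/4}\Big)^d=o_d(1).
\end{equation}
Outside the ball, summing \eqref{massW} over dyadic shells gives
$$\sum_{|n|>R}W^{1/\delta}\le2\cdot4^\sigma R^{2\sigma-\alpha/\delta}=2\cdot4^\sigma R^{d-2m/\delta}.$$
We use Chebyshev's inequality, $\chi(y)\le ey$, and $\frac m\delta-\frac d2=\frac{\alpha d}{4\beta}+o(d)$. Then
$$\chi(y)^{d/2}\,\#\{|n|>R:W>y^m\}\le2\cdot4^\sigma e^{d/2}K^{\frac d2-\frac m\delta}=e^{-d/2+o(d)}.$$
Hence $\vartheta=o_d(1)$. The equation and Lemma \ref{HR} now yield
$$0<\langle u,\Delta^mu\rangle=(2d\tau)^m\sum_nWu^2\le\tau^m\big(1+o_d(1)\big)\langle u,\Delta^mu\rangle,$$
which is impossible for large $d$.\qed

\subsection{Proof of Theorem \ref{LE}}
\emph{Nonexistence.} If $p\le\frac{d+1/5}{d-2}$ and $d$ is large, then $\delta d\le2.201$. Let $u$ be a positive solution and $\eta=e^{-|n|/R}$, and recall that $u$ is bounded. Testing the equation with $\eta u$ gives $\sum\eta|\nabla u|^2\le C\sum\eta(u^{p+1}+R^{-2}u^2)$. By \eqref{K3} and Young's inequality,
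$$\sum\eta u^{2p}\le C\sum\eta\big(R^{-2}u^{p+1}+R^{-4}u^2\big)\le\frac12\sum\eta u^{2p}+CR^{d-4p/\delta}.$$
Since $4p/\delta>d$, letting $R\to\infty$ gives $u\equiv0$, a contradiction.

\medskip
\noindent\emph{Existence.} Let $p\ge\frac{d+1}{d-2}$. The case $p>p_c$ is covered by \cite{HL}, so assume $p\le p_c$. Then $d'=\lceil3/\delta\rceil$ lies between $\frac34(d-2)$ and $d$, and a solution on $\Z^{d'}$ is also one on $\Z^d$. We may therefore assume that $3\le\delta d\le3+\delta$.

The quotient $J(u)=\|\nabla u\|_2^2/(d\|u\|_{p+1}^2)$ has infimum zero. In the spirit of del Pino-Felmer \cite{DF}, we add a penalty and show that it is inactive at the minimum. Let
$$(\theta_1,b_1)=\big(\tfrac58,\,0.225\big),\qquad(\theta_2,b_2)=\big(\tfrac{11}{16},\,0.375\big),$$
and define
$$X(u)=\max_{i=1,2}\;\max_{N\ge1}\Big[\delta\log\frac{N^{\theta_i}u^*(N)}{\|u\|_{p+1}}-b_i\Big],\qquad B_i(h)=\frac{1.89\,e^{b_i-3\theta_ih}}{4\theta_i(1-\theta_i)} .$$

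\noindent\emph{Step 1: the barrier.} We have
$$B_1(0.6)<0.82,\quad B_1(0.8)<0.57,\quad B_2(0.8)<0.62,\quad B_2(1.08)<0.346 .$$
By convexity, $B_1(h)<1.429-h$ on $[0.6,0.8]$ and $B_2(h)<1.429-h$ on $[0.8,1.08]$. For $h\ge1.08$, the decreasing function $B_2e^{B_2+2h}$ is less than $4.25<\pi e/2$, so $B_2/E_0$ stays below a constant smaller than $1$. Hence there is an absolute $\eps\in(0,0.1)$ such that
\begin{equation}\label{barrier}
e^{3\eps}B_1\le E\ \text{ on }[0.6-3\eps,\,0.8],\qquad e^{3\eps}B_2\le E\ \text{ on }[0.8-\eps,\,\infty).
\end{equation}

\noindent\emph{Step 2: the penalized problem.} Let $u_0(n)=\prod_jf(n_j)$, where $f(0)=1$, $f(\pm1)=0.08$, and $f=0$ elsewhere. As $d\to\infty$,
$$J(u_0)\to\frac{\|\nabla f\|_2^2}{\|f\|_2^2}\exp\Big[\frac32H\Big(\frac{f^2}{\|f\|_2^2}\Big)\Big]<1.6841\,e^{0.1149}<1.8895 .$$
By H\"older's inequality, $\|f\|_{1/\theta}/\|f\|_2\le1.16^{\,2\theta-1}$, and so $X(u_0)<0$ for large $d$.

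If $u\in\A$, $\|u\|_{p+1}=1$ and $X(u)\le\eps$, then $u^*(N)\le e^dN^{-5/8}$ and $\|u\|_2\ge1$. By \eqref{Hb} with $q=0.9$, the entropy of $u^2/\|u\|_2^2$ is at most $19d$. Lemma \ref{LS} gives
\begin{equation}\label{low}
J(u)\ge E(19)\|u\|_2^2\ge E(19).
\end{equation}

Fix $K$ with $E(19)e^{K\eps}>2$. For $M\ge1$, let $u_M$ minimize $\log J+KX_+$ among the functions in $\A$ supported in $\Omega_M=[-M,M]^d$ with $\|u\|_{p+1}=1$ and $X\le\eps$. The minima $\mathcal I_M$ decrease to a finite limit $\mathcal I$. Comparison with $u_0$ shows that $J(u_M)<1.8895$ and $X(u_M)<\eps$.

Let $\phi_n$ be the indicator of the orbit of $n$ under changes of sign of the coordinates. If $u_M(n)>0$, then for small $s>0$,
$$X(u_M-s\phi_n)\le X(u_M)-\delta\log\|u_M-s\phi_n\|_{p+1}.$$
Minimality in this direction gives, for large $d$,
$$\Delta u_M(n)\le(1+K\delta/2)\,d\,J(u_M)\,u_M(n)^p\le1.89\,d\,u_M(n)^p .$$
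The same inequality is trivial where $u_M=0$.

\medskip
\noindent\emph{Step 3: the penalty is inactive.} We claim that $X(u_M)<-\eps$. Otherwise $|X(u_M)|\le\eps$. Let $(i,N)$ attain the maximum defining $X(u_M)$, and put $h=\frac1d\log N$. Then
$$\delta\log u_M^*(N)=X(u_M)+b_i-\delta d\,\theta_ih .$$
If $i=1$, the bound $u_M^*(N)\le N^{-1/(p+1)}$ gives $h\ge0.6-3\eps$ for large $d$, and comparison with the index $2$ gives $h\le0.8$. If $i=2$, comparison with the index $1$ gives $h\ge0.8-\eps$. In both cases, \eqref{K4} with $\lambda=1.89$ yields $E(h)\le e^{2\eps}B_i(h)$ for large $d$, uniformly in $M$. This contradicts \eqref{barrier}.

\medskip
\noindent\emph{Step 4: passage to the limit.} Now fix $d$. By Step 3, $u_M$ is a local minimizer of $J$ among the functions in $\A$ supported in $\Omega_M$. Hence $\Delta u_M=d\,J(u_M)u_M^p$ in $\Omega_M$.

For $n\notin\Omega_M$, let $a=-\Delta u_M(n)\ge0$. Adding $s\phi_n$ to $u_M$ increases $\max_NN^{\theta_i}u_M^*(N)$ by at most $2^ds$. So there is $s_0>0$, independent of $M$ and $n$, such that $X(u_M+s\phi_n)\le0$ for $0\le s\le s_0$. For $s=\min\{s_0,a/2d\}$, this perturbation lowers $\|\nabla u_M\|_2^2\le2d$ by at least $sa$. Thus $\mathcal I\le\mathcal I_M-sa/2d$, and therefore
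$$\sup_{\Z^d}\big|\Delta u_M-d\,J(u_M)u_M^p\big|\to0\quad\text{as }M\to\infty .$$

Finally, $u_M\le1$, and \eqref{low} gives $\max u_M^\delta\ge\|u_M\|_2^{-2}\ge E(19)/2$. We translate a maximum point to the origin and extract a pointwise limit. It is a nonzero function $u\ge0$ with $\Delta u=\lambda u^p$ on $\Z^d$ for some $\lambda>0$. It is positive because $\Z^d$ is connected, and $\lambda^{1/\delta}u$ is the required solution.\qed

\begin{rem}
Lemma \ref{HR} and \eqref{ball}, applied to $W=\tau^m|n|^{-2m}\mathbf 1_{\{n\ne0\}}$, also recover the lower bound in \eqref{HY}. Two questions are not settled here. We do not prove that $\underline p=\overline p$ in a fixed dimension. For $m=1$ and $\alpha=0$, Theorem \ref{LE} places all limit points of $d(\underline p-1)$ and $d(\overline p-1)$ in $[2.2,3]$, to be compared with the Euclidean value $4$, but it does not identify a limit.
\end{rem}

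\begin{thebibliography}{99}
\bibitem{A} N. Alpay, Sharp discrete Hardy constants in low dimensions, arXiv:2610.05421.
\bibitem{Am} D. E. Amos, Computation of modified Bessel functions and their ratios, Math. Comp. 28 (1974), 239--251.
\bibitem{CX} J.-Y. Chemin and C.-J. Xu, Inclusions de Sobolev en calcul de Weyl-H\"ormander et champs de vecteurs sous-elliptiques, Ann. Sci. \'Ecole Norm. Sup. 30 (1997), 719--751.
\bibitem{CHZ} H. Chen, B. Hua and F. Zhou, On positive solutions of Lane-Emden equations on the integer lattice graphs, arXiv:2510.08947.
\bibitem{CT} T. M. Cover and J. A. Thomas, Elements of Information Theory, Wiley, 1991.
\bibitem{DF} M. del Pino and P. Felmer, Local mountain passes for semilinear elliptic problems in unbounded domains, Calc. Var. Partial Differential Equations 4 (1996), 121--137.
\bibitem{F} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966), 109--124.
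\bibitem{GN} N. Garay and J. Novoa, Failure of the subcritical Liouville property for the Lane-Emden equation on $\Z^d$, arXiv:2612.03397.
\bibitem{GS} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981), 525--598.
\bibitem{Gr} L. Gross, Logarithmic Sobolev inequalities, Amer. J. Math. 97 (1975), 1061--1083.
\bibitem{GHS} Q. Gu, X. Huang and Y. Sun, Semi-linear elliptic inequalities on weighted graphs, Calc. Var. Partial Differential Equations 62 (2023).
\bibitem{G1} S. Gupta, Hardy and Rellich inequality on lattices, Calc. Var. Partial Differential Equations 62 (2023).
\bibitem{G2} S. Gupta, Sharp asymptotics for higher-order Hardy constants on lattices, arXiv:2607.15181.
\bibitem{HKP} P. Hake, M. Keller and F. Pogorzelski, Optimal Hardy inequality for fractional Laplacians on the lattice, arXiv:2601.00902.
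\bibitem{HJ} Z. He and C. Ji, Singular limit of lattice graphs and its application to critical Lane-Emden equations on lattice graphs, arXiv:2606.03150.
\bibitem{HL} B. Hua and R. Li, The existence of extremal functions for discrete Sobolev inequalities on lattice graphs, J. Differential Equations 305 (2021), 224--241.
\bibitem{HY} X. Huang and D. Ye, Asymptotically sharp Hardy-Rellich inequalities on lattices, arXiv:2607.23057.
\bibitem{L1} C. Lizama, Three-term asymptotics for discrete Hardy-Rellich constants in high dimension, arXiv:2608.30888.
\bibitem{L2} C. Lizama, Sharp discrete Hardy constants in dimensions three and four and strict upper bounds from dimension nine, arXiv:2608.30831.
\bibitem{R} M. Rumin, Balanced distribution-energy inequalities and related entropy bounds, Duke Math. J. 160 (2011), 567--597.
\bibitem{Sa} A. Samorodnitsky, A modified logarithmic Sobolev inequality for the Hamming cube and some applications, arXiv:0807.1679.
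\bibitem{St} A. J. Stam, Some inequalities satisfied by the quantities of information of Fisher and Shannon, Information and Control 2 (1959), 101--112.
\end{thebibliography}

\end{document}
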